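\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}

\begin{document}
\title{A Darling-Erd\H os theorem in Euclidean space\\ without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the distributions on $\R^d$ whose partial sums satisfy the Darling-Erd\H os theorem under some monotone matrix norming which also makes them asymptotically normal in logarithmic density. For the norming by truncated covariance matrices, the finite second moment required by Dierickx and Einmahl can be replaced by $\E|X|^2\1\{|X|\le t\}=(\log t)^{o(1)}$, and no positive power of $\log t$ can be allowed. We also prove that their sufficient condition for the classical norming is necessary in every dimension, and we find the exact range of truncation levels for which their theorem holds. The proofs rest on an invariance principle whose error probability does not depend on the underlying distribution.
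\end{abstract}

\noindent\textit{AMS 2020 Subject Classifications:} 60F05, 60F17, 60G70.

\noindent\textit{Keywords:} Darling-Erd\H os theorem, infinite variance, domain of attraction, invariance principle, minimum covariance determinant, logarithmic density.

\section{Introduction}
Let $X,X_1,X_2,\ldots$ be i.i.d. random vectors in $\R^d$ with partial sums $S_n$. We write $Lt=\log(t\vee e)$, denote the iterates of $L$ by $LL$ and $LLL$, and put
$$a_n=\sqrt{2LLn},\qquad b_{d,n}=2LLn+\tfrac d2LLLn-\log\Gamma(d/2).$$
Let $Y$ have distribution function $\exp(-e^{-y})$. A sequence of random vectors $W_k$ is said to satisfy the Darling-Erd\H os theorem if
\begin{equation}\label{DE}
a_n\max_{1\le k\le n}|W_k|-b_{d,n}\stackrel d\to Y.\tag{DE}
\end{equation}
For $d=1$, $\E X=0$, $\E X^2=1$ and $W_k=S_k/\sqrt k$, this was obtained by Darling and Erd\H os \cite{DaEr} from a finite third moment. Einmahl \cite{E89} showed that in this setting the exact condition is
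\begin{equation}\label{loglog}
\E|X|^2\1\{|X|\ge t\}=o(1/LLt)\quad\mbox{as }t\to\infty,
\end{equation}
and that finite variance is enough for a norming built from truncated variances. Horv\'ath \cite{Hor} treated random vectors with $2+\delta$ moments.

The closest predecessor of this paper is the work of Dierickx and Einmahl \cite{DiEi}. Assuming $\E X=0$ and $\Cov(X)=I$, they proved \eqref{DE} for $W_k=\Gamma_k^{-1}S_k/\sqrt k$, where $\Gamma_k^2=\E XX^T\1\{|X|\le c_k\}$ and $c_n$ is non-decreasing with
\begin{equation}\label{oldrange}
|\log(c_n/\sqrt n)|\le(\log n)^{o(1)}.
\end{equation}
They also showed that \eqref{loglog} is sufficient for $W_k=S_k/\sqrt k$. They asked whether it is necessary when $d\ge2$, and proved necessity with $O$ in place of $o$.

The results for infinite variance that we know of are of a different kind. Near a stable law of index less than 2 the limit is a Fr\'echet distribution (Bertoin \cite{Be}; see \cite{KM} for L\'evy processes). In the domain of attraction of the normal law, Cs\"org\H o, Szyszkowicz and Wang \cite{CSW} obtained a Gumbel limit for \emph{self-normalized} sums, provided that $l(x)=\E X^2\1\{|X|\le x\}$ satisfies $l(x^2)=O(l(x))$; see also \cite{CH}.

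Here we determine how far one can go with a deterministic norming. In dimension 1 our results imply that, for non-degenerate $X$,
$$\E X=0,\quad l(x)=(\log x)^{o(1)}\qquad\Longrightarrow\qquad W_k=S_k\big/\sqrt{k\,l(\sqrt kLk)}\ \mbox{ satisfies \eqref{DE}}.$$
If instead $l(x)\sim(\log x)^\alpha$ for some $\alpha>0$, then no monotone norming gives both \eqref{DE} and the central limit theorem, although the self-normalized theorem holds. Behind these two facts is a necessary and sufficient condition which applies to arbitrary distributions on $\R^d$. We also answer the question of Dierickx and Einmahl, and we replace \eqref{oldrange} by the exact range.

\section{Statement of Main Results}
We use $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. For symmetric matrices, $A\le B$ means that $B-A$ is non-negative definite. We abbreviate $\E Z\1_A$ to $\E[Z;A]$, and call $X$ \emph{full} if it is not concentrated on an affine hyperplane. Set
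$$H(x)=\E[XX^T;|X|\le x],\qquad g(x)=\log\det H(x).$$
The finite second moment will be replaced by the condition
\begin{equation}\label{M}
\E[|X|^2;|X|\le t]=(Lt)^{o(1)}\quad\mbox{as }t\to\infty.
\end{equation}
Consider non-decreasing sequences $c_n\in(0,\infty]$ such that
\begin{gather}
c_n\ge\sqrt n\exp(-(Ln)^\gamma)\quad\mbox{for some }0<\gamma<1\mbox{ and all large }n,\label{C1}\\
g(c_n)\ge g(\sqrt nLn)-o(1)\quad\mbox{and}\quad g(c_n)=o(LLn).\label{C2}
\end{gather}
Under \eqref{M}, both conditions hold if $\sqrt nLn\le c_n\le n$ eventually. If $\E|X|^2<\infty$, then \eqref{C2} follows from \eqref{C1}, and $c_n=\infty$ is allowed. Put
$$\Gamma_k=H(c_k)^{1/2},\qquad D_k=\Gamma_k^{-1}\,\E[XX^T;\sqrt k<|X|\le c_k]\,\Gamma_k^{-1}.$$
Here and throughout, finitely many truncation levels are increased if necessary, so that all $\Gamma_k$ are invertible.

Let $\Av_n(x_k)=\sum_{k\le n}k^{-1}x_k/\sum_{k\le n}k^{-1}$. The logarithmic density of a set $E\subset\N$ is $\lim_n\Av_n(\1\{k\in E\})$. Finally, with $\Theta$ uniform on the unit sphere, let
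$$\phi_n(D)=\E\exp\big(-LLn\,\langle\Theta,D\Theta\rangle\big),\qquad D\ge0.$$

\begin{theo}\label{main}
Let $X$ be full with $\E X=0$, and assume \eqref{M}, \eqref{C1} and \eqref{C2}. Let $W_k=\Gamma_k^{-1}S_k/\sqrt k$ and $\kappa_n=\Av_n(\phi_n(D_k))$.
\begin{itemize}
\item[(a)] For every $y\in\R$,
$$\PP\Big\{a_n\max_{k\le n}|W_k|-b_{d,n}\le y\Big\}-\exp(-\kappa_ne^{-y})\to0.$$
\item[(b)] \eqref{DE} holds if and only if $\{k:\|D_k\|>\eps/LLk\}$ has logarithmic density zero for every $\eps>0$.
\item[(c)] \eqref{DE} holds whenever $c_n\le n^{1/2+1/(LLn)^2}$ for large $n$.
\end{itemize}
\end{theo}

Both assertions of Theorem 2.1 in \cite{DiEi} are special cases: use (c) for the first, and (b) with $c_n=\infty$ for the second. In Theorem \ref{range} below we identify all sequences $c_n$ which work for every distribution with identity covariance.

The next theorem settles the case of the classical norming. It strengthens Theorem 2.2 of \cite{DiEi} and contains the one-dimensional shifted limit found in Theorem 6.1 of that paper.

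\begin{theo}\label{classical}
Let $X$ be any random vector in $\R^d$. Then $a_n\max_{k\le n}|S_k|/\sqrt k-b_{d,n}$ converges in distribution if and only if $\E X=0$, $\Cov(X)=I$ and
$$\kappa=\lim_{n\to\infty}\phi_n\big(\E[XX^T;|X|>\sqrt n]\big)$$
exists and is positive. The limit is then $Y+\log\kappa$. In particular, $S_k/\sqrt k$ satisfies \eqref{DE} if and only if $\E X=0$, $\Cov(X)=I$ and \eqref{loglog} holds.
\end{theo}

We now allow general normings. Say that $X$ belongs to the \emph{Darling-Erd\H os domain} if there are vectors $\mu_k$ and positive definite matrices $\Sigma_1\le\Sigma_2\le\cdots$ such that
$$W_k=(k\Sigma_k)^{-1/2}(S_k-\mu_k)$$
satisfies \eqref{DE} and converges in distribution to $\mathcal N(0,I)$ along a set of logarithmic density one. This mode of convergence goes back to Berkes and Dehling \cite{BD}. We require it to exclude degenerate normings, such as those which suppress a coordinate of $S_k$. Non-monotone normings are not considered in this paper.

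For a Borel set $F$ put
$$m(F)=\E[X\mid X\in F],\qquad V(F)=\E[(X-m(F))(X-m(F))^T;X\in F],$$
and for $x>1$ let
$$v(x)=\inf\{\det V(F):F\mbox{ bounded},\ \PP\{X\notin F\}\le1/x\}.$$
Up to normalization this is Rousseeuw's minimum covariance determinant \cite{Rou}. For $d=1$ it is a trimmed variance. The function $v$ is finite and non-decreasing. If $X$ is full, it is eventually positive (see \eqref{vH}).

\begin{theo}\label{domain}
A full random vector $X$ belongs to the Darling-Erd\H os domain if and only if there is a set $E\subset\N$ of logarithmic density one such that
\begin{equation}\label{V}
\#\big\{\lfloor\log v(k)\rfloor:k\in E,\ k\le n\big\}=o(LLn).
\end{equation}
\end{theo}

The left side of \eqref{V} counts distinct values. The condition therefore allows rare, arbitrarily large jumps of $v$, and we shall see that it implies no moment condition at all. Under mild regularity it reduces to \eqref{M}.

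\begin{cor}\label{sharp}
Let $X$ be full and in the Darling-Erd\H os domain. Then \eqref{M} holds in each of the following cases:
\begin{itemize}
\item[(a)] the norming can be chosen so that $W_k\stackrel d\to\mathcal N(0,I)$ along all integers;
\item[(b)] $\det H(x^2)=O(\det H(x))$ as $x\to\infty$.
\end{itemize}
\end{cor}

Our main tool is a normal approximation which is accurate only where the sums are large. This idea is due to Einmahl \cite{E89}, building on Feller \cite{Fe}, and Theorem 2.3 of \cite{DiEi} is an almost sure result of this type in $\R^d$. What is new below is a bound on the probability of failure which is uniform in the distribution.

\begin{theo}\label{ip}
Let $\xi,\xi_1,\xi_2,\ldots$ be i.i.d. in $\R^d$ with $\E\xi=0$ and $\Cov(\xi)\le I$. Let $S_k=\sum_{i\le k}\xi_i$, $G_k=(\E[\xi\xi^T;|\xi|^2\le k])^{1/2}$ and $t\ge1$. On an extension of the probability space there are independent $\mathcal N(0,I)$ vectors $Z_i$, with partial sums $T_k$, such that with probability at least $1-K/t^2$ we have for every $k\ge1$
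$$|S_k-G_kT_k|\le\sqrt k/t^2\qquad\mbox{or}\qquad|S_k|\vee|G_kT_k|\le t\sqrt k.$$
The constant $K$ depends only on $d$.
\end{theo}

The order $t^{-2}$ is optimal: take $k=1$ and $\xi$ symmetric with $\PP\{|\xi|=2t\}=1/(4t^2)=1-\PP\{\xi=0\}$. It also explains \eqref{V}. With $t$ of order $a_n$, we can afford to apply Theorem \ref{ip} on $o(LLn)$ time intervals, with a different distribution on each.

Section 3 contains the proof of Theorem \ref{ip}. Theorems \ref{main}, \ref{classical} and \ref{domain} are proved in Sections 4, 5 and 6. Section 7 treats the range of truncation levels and gives an example without moments.

\section{Proof of the uniform invariance principle}
In this section $C$ denotes constants depending only on $d$. Throughout the paper the sets $\Delta_r=\{k\in\N:2^{r-1}<k\le2^r\}$, $r\ge0$, are called \emph{blocks}.

We use the following known coupling (Einmahl \cite{E87}, Sakhanenko \cite{Sa}; see also \cite{E09}). If $\zeta_1,\ldots,\zeta_N$ are independent mean zero vectors in $\R^d$ and $x>0$, one can construct independent $\mathcal N(0,I)$ vectors $Z_i$ with
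\begin{equation}\label{sakh}
\PP\Big\{\max_{k\le N}\Big|\sum_{i\le k}(\zeta_i-\Cov(\zeta_i)^{1/2}Z_i)\Big|>x\Big\}\le Cx^{-3}\sum_{i\le N}\E|\zeta_i|^3.
\end{equation}
We also need a standard inequality of Fuk-Nagaev type.

\begin{lem}\label{FN}
If $\zeta_i$ are independent with $\E\zeta_i=0$ and $\E|\zeta_i|^2\le d$, then for $s\ge1$ and $x=s\sqrt N$,
$$\PP\Big\{\max_{k\le N}\Big|\sum_{i\le k}\zeta_i\Big|>x\Big\}\le Cs^{-60}+C\sum_{i\le N}\E\big(1\wedge|\zeta_i/x|^{60}\big).$$
\end{lem}
\begin{proof}
We may assume $s^2\ge2d$. Truncation at $x$ changes some summand with probability at most $\sum_i\PP\{|\zeta_i|>x\}$. It moves the means of the sums by at most $Nd/x\le x/2$. Now apply the inequalities of Doob and Rosenthal, with exponent 60, to the centered truncated sums.
\end{proof}

Put $q_r(s)=2^r\E(1\wedge|\xi/(s2^{r/2})|^3)$. For $z>0$ we have $\sum_{2^r\le z}2^r+z^{3/2}\sum_{2^r>z}2^{-r/2}\le6z$. Taking $z=|\xi|^2/s^2$ and using the lemma, we get
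\begin{equation}\label{crude}
\PP\Big\{\max_{k\le2^r}|S_k|>s2^{r/2}\Big\}\le C(s^{-60}+q_r(s)),\qquad\sum_{r\ge0}q_r(s)\le6d/s^2.
\end{equation}
Fix $t\ge1$ and set $\delta=t^{-3}$, $\theta=t^{-11}$, $q_r=q_r(t)$,
$$\xi_i'=\xi_i\1\{|\xi_i|\le\theta\sqrt i\},\qquad\xi_i''=\xi_i-\xi_i',\qquad\bar S_k=\sum_{i\le k}(\xi_i'-\E\xi_i').$$
Call two sequences $x_k,y_k$ \emph{close} if for every $k$ either $|x_k-y_k|\le C\delta\sqrt k$ or $|x_k|\vee|y_k|\le Ct\sqrt k$. This relation is transitive, up to a change of $C$. It is enough to show that $S_k$ and $G_kT_k$ are close with probability at least $1-Ct^{-2}$. Indeed, replacing $t$ by $t/C$ then gives the theorem for large $t$, and for bounded $t$ it is trivial. We proceed in three steps.

\medskip\noindent
STEP 1. We compare $S_k$ with $\bar S_k$. Let
$$Y_r=\delta^{-1}2^{-r/2}\sum_{i\le2^r}|\xi_i''|,\qquad\pi_r=\E Y_r,\qquad M_r=2^{-r/2}\max_{k\le2^r}\big(|S_k|\vee|\bar S_k|\big).$$
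Then
$$\sum_r\pi_r\le C\delta^{-1}\sum_ii^{-1/2}\E[|\xi|;i<|\xi|^2/\theta^2]\le C(\delta\theta)^{-1}=Ct^{14}.$$
For $k\in\Delta_r$ we have $|S_k-\bar S_k|\le(Y_r+\pi_r)\delta2^{r/2}$. So the two sequences are close unless one of the events $\Omega_r=\{M_r>3t,\ Y_r\vee\pi_r>1\}$ occurs.

Define $M_r^{(i)}$ like $M_r$, but with the $i$th summand of both sums replaced by 0. It is independent of $\xi_i$. The summands of $\bar S_{2^r}$ are bounded by $2\cdot2^{r/2}$, so Lemma \ref{FN} gives
$$\PP\{M_r>t\}\vee\PP\{M_r^{(i)}>t\}\le C(t^{-60}+q_r).$$
If $\pi_r>1$, it follows at once that
\begin{equation}\label{omega}
\PP(\Omega_r)\le C(\pi_rt^{-60}+q_r).
\end{equation}
Suppose that $\pi_r\le1$. Outside an event of probability at most $q_r$ we have $|\xi_i|\le t2^{r/2}$ for all $i\le2^r$, and then $M_r>3t$ forces $M_r^{(i)}>t$ for every $i$. Since $\1\{Y_r>1\}\le Y_r$,
$$\PP(\Omega_r)\le q_r+\delta^{-1}2^{-r/2}\sum_{i\le2^r}\E|\xi_i''|\;\PP\{M_r^{(i)}>t\},$$
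which again gives \eqref{omega}. Hence $\sum_r\PP(\Omega_r)\le Ct^{-2}$.

\medskip\noindent
STEP 2. Let $A_i=\Cov(\xi_i')^{1/2}$. Apply \eqref{sakh} independently on each block $\Delta_r$, with $\zeta_i=\xi_i'-\E\xi_i'$ and $x=\delta2^{r/2}$. This defines the $Z_i$. The probabilities of failure add up to at most
$$C\delta^{-3}\sum_ii^{-3/2}\E[|\xi|^3;i\ge|\xi|^2/\theta^2]\le C\delta^{-3}\theta=Ct^{-2}.$$
If there is no failure, summing a geometric series shows that $\bar T_k=\sum_{i\le k}A_iZ_i$ satisfies $|\bar S_k-\bar T_k|\le C\delta\sqrt k$ for all $k$.

\medskip\noindent
STEP 3. We compare $\bar T_k$ with $G_kT_k$. As in Step 3 of \cite{DiEi}, we separate the blocks on which the covariances vary little from the others. Put
$$s_r^2=\max_{k\in\Delta_r}\|G_{2^r}-G_k\|^2+2^{-r}\sum_{i\le2^r}\|G_{2^r}-A_i\|^2.$$
We have $\|A-B\|^2\le\|A^2-B^2\|$ for $A,B\ge0$ (\cite{Bha}, Theorem X.1.1), and $|\E\xi_i'|=|\E\xi_i''|\le d/(\theta\sqrt i)$. Therefore
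$$s_r^2\le\E[|\xi|^2;2^{r-1}<|\xi|^2\le2^r]+2^{-r}\sum_{i\le2^r}\Big(\E[|\xi|^2;\theta^2i<|\xi|^2\le2^r]+\frac{d^2}{\theta^2i}\Big).$$
At most $|\xi|^2/\theta^2$ indices satisfy $\theta^2i<|\xi|^2$, and $\sum_{2^r\ge|\xi|^2}2^{-r}\le2|\xi|^{-2}$. Thus $\sum_rs_r^2\le C\theta^{-2}=Ct^{22}$.

By Doob's inequality and the identity
$$\bar T_k-G_kT_k=\sum_{i\le k}(A_i-G_{2^r})Z_i+(G_{2^r}-G_k)T_k,$$
we have $\PP\{\max_{k\in\Delta_r}|\bar T_k-G_kT_k|>\delta2^{r/2}\}\le Cs_r^4\delta^{-4}$. Summed over the $r$ with $s_r^2\le t^{-36}$, this is at most $Ct^{-36+22+12}=Ct^{-2}$. There are at most $Ct^{58}$ other values of $r$. For each of them Lemma \ref{FN} gives
$$\PP\Big\{\max_{k\le2^r}(|\bar T_k|\vee|T_k|)>t2^{r/2}\Big\}\le Ct^{-60}.$$
As $\|G_k\|\le1$, the sequences $\bar T_k$ and $G_kT_k$ are close with probability at least $1-Ct^{-2}$. Theorem \ref{ip} follows. \qed

\section{Proof of Theorem \ref{main}}
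From now on constants may depend on the law of $X$ and on other fixed data. We write $a=a_n$ and $t_n(y)=(b_{d,n}+y)/a_n=a+o(1)$. ``With high probability'' means with probability tending to 1 as $n\to\infty$.

We record three elementary facts. First, if $0<A\le B$ and $\beta=\log\det B-\log\det A$, then
\begin{equation}\label{det}
B\le e^\beta A,\qquad1-e^{-\beta}\le\tr(I-B^{-1}A)\le\beta,
\end{equation}
because the eigenvalues of $B^{-1}A$ lie in $(0,1]$ and have product $e^{-\beta}$. Second, $\phi_n(D)$ is non-increasing in $D$, depends only on the eigenvalues of $D$, and satisfies
\begin{equation}\label{phi}
|\phi_n(D)-\phi_n(D')|\le LLn\,\|D-D'\|,\qquad|\phi_n(D)-\phi_k(D)|\le\frac{LLn}{LLk}-1\quad(k\le n).
\end{equation}
Third, for all $x,h>0$,
\begin{equation}\label{window}
\sum_{x\le k\le xe^h}k^{-1}\le1+h.
\end{equation}

We start with the normal case. Let $T_k=B(k)$ for a standard Brownian motion $B$ in $\R^d$. Following \cite{DaEr}, we pass to the stationary Ornstein-Uhlenbeck process $U(s)=e^{-s/2}B(e^s)$. The tail asymptotics for $\chi$-processes (\cite{Pit}, Section 7) give, for fixed $h>0$ and $t\to\infty$,
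\begin{equation}\label{pit}
\PP\Big\{\max_{[0,h]}|U|>t\Big\}\sim h\psi(t),\qquad\psi(t)=\frac{t^de^{-t^2/2}}{2^{d/2}\Gamma(d/2)}.
\end{equation}
Note that $\psi(t_n(y))\sim e^{-y}/Ln$.

\begin{lem}\label{gauss}
(i) Let $N=\lceil\log_2n\rceil$ and let $Q_0,\ldots,Q_N$ be matrices of norm at most 1, which may depend on $n$. Then
$$\PP\Big\{\max_{r\le N}\max_{k\in\Delta_r,\,k\le n}\frac{|Q_rT_k|}{\sqrt k}\le t_n(y)\Big\}=\exp\Big(-\frac{e^{-y}}N\sum_{r=1}^N\phi_n(I-Q_r^TQ_r)\Big)+o(1).$$
(ii) If $\mathcal B_n$ is a union of at most $(Ln)^\alpha$ blocks and $\rho>\sqrt\alpha$, then $\max_{k\in\mathcal B_n}|T_k|/\sqrt k\le\rho a$ with high probability.
\end{lem}

\begin{proof}
Part (ii) follows from \eqref{pit} and a union bound.

For (i), put $h=\log2$, $t=t_n(y)$, $J_r=[(r-1)h,rh]$ and
$$\mathcal A_r=\Big\{\max_{J_r}|Q_rU|>t\Big\}\subset\mathcal A_r^*=\Big\{\max_{J_r}|U|>t\Big\},\qquad p=\PP(\mathcal A_r^*)\sim e^{-y}/N.$$
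Almost surely $|U(\log x)-T_k/\sqrt k|\le k^{-1/3}$ for $k-1\le x\le k$ and all large $k$. The last block and the blocks meeting $[1,Ln]$ are negligible by \eqref{pit}. The asserted formula is equicontinuous in $y$, so it suffices to prove it for $\PP(\bigcap_{r=1}^N\mathcal A_r^c)$.

Fix $0<\eps<1$. Consider the event that there are $s\in J_r$ and $s'\in J_{r'}$ with $|U(s)|>t$ and $|U(s')|>t$, for which either $|s-s'|\ge\eps$ or the directions $u,u'$ of $U(s),U(s')$ satisfy $|u-u'|\ge\eps$. On the corresponding parameter set, the Gaussian field $\langle u,U(s)\rangle+\langle u',U(s')\rangle$ has variance $2+2\langle u,u'\rangle e^{-|s-s'|/2}$, which is bounded away from 4. Its expected supremum is at most $2\E\max_{J_1}|U|$, and on our event the supremum exceeds $2t$. By Borell's inequality the event has probability
\begin{equation}\label{two}
O(pe^{-ct^2}),\qquad c=c(\eps)>0,
\end{equation}
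uniformly in $r,r'$.

Next we show that, uniformly in $Q_r$,
\begin{equation}\label{one}
\PP(\mathcal A_r)=p\,(\phi_n(D)+o(1)),\qquad D=I-Q_r^TQ_r.
\end{equation}
Let $R=\max_{J_r}|U|$ and let $\Theta$ be the direction of $U$ at the first time this maximum is attained. By orthogonal invariance, $\Theta$ is uniform and independent of $R$. Uniformly in $x\in[0,1]$,
$$\PP\{R^2(1-x)>t^2\}=p\,(e^{-xLLn}+o(1)).$$
For bounded $xLLn$ this follows from \eqref{pit}, and monotonicity extends it to all $x$. Put $q(u)=\langle u,Du\rangle$. Since $R^2(1-q(\Theta))>t^2$ implies $\mathcal A_r$, we get the lower bound in \eqref{one}.

Conversely, outside the event estimated in \eqref{two}, $\mathcal A_r$ implies $R^2(1-q(u))>t^2$ for some unit vector $u$ with $|u-\Theta|<\eps$. Let $u_0$ be a unit eigenvector for the largest eigenvalue of $D$. If $|\langle\Theta,u_0\rangle|\ge\sqrt\eps$, then $q(\Theta)\ge\eps\|D\|$, and so
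$$\sqrt{q(u)}\ge\sqrt{q(\Theta)}-\eps\|D\|^{1/2}\ge(1-\sqrt\eps)\sqrt{q(\Theta)}.$$
Hence
$$\PP(\mathcal A_r)/p\le\phi_n\big((1-\sqrt\eps)^2D\big)+\PP\{|\langle\Theta,u_0\rangle|<\sqrt\eps\}+o(1).$$
The first term is at most $\phi_n(D)+(1-\sqrt\eps)^{-2}-1$. Letting $\eps\to0$ proves \eqref{one}.

Finally, split $\{1,\ldots,N\}$ into groups of $\ell=\lceil t^4\rceil$ consecutive indices, separated by gaps of $\lceil t^3\rceil$ indices. The gaps and the incomplete last group contribute probability $o(Np)=o(1)$. The maximal correlation of $U$ across a time gap $s$ is $e^{-s/2}$, so the groups may be treated as independent, at a cost of $Ne^{-ht^3/2}=o(1)$. We have $\PP(\mathcal A_r^*\cap\mathcal A_{r+1}^*)=o(p)$ by \eqref{pit} for $h$ and $2h$. For $|r-r'|\ge2$ the probability of $\mathcal A_r^*\cap\mathcal A_{r'}^*$ is bounded by \eqref{two}. Bonferroni's inequality now shows that in each group
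$$\PP\Big(\bigcup\mathcal A_r\Big)=\sum\PP(\mathcal A_r)+o(\ell p).$$
Since $\ell p\to0$, taking the product over the groups and using \eqref{one} gives (i).
\end{proof}

The next result will be used for Theorem \ref{domain} as well. Let $F_1\subset F_2\subset\cdots$ be Borel sets for which $V_k=V(F_k)$ is finite and positive definite, and put $m_k=m(F_k)$. For every $z$,
\begin{equation}\label{min}
V(F)\le\E[(X-z)(X-z)^T;X\in F].
\end{equation}
Thus $V(F)$ is monotone in $F$, and $V_k$ is non-decreasing. Define
$$\eta_k=V_k^{-1/2}(X-m_k)\1\{X\in F_k\},\qquad\hat D_k=\E[\eta_k\eta_k^T;|\eta_k|^2>k],\qquad\hat W_k=(kV_k)^{-1/2}(S_k-km_k).$$
Then $\E\eta_k=0$ and $\Cov(\eta_k)=I$.

\begin{propo}\label{general}
Assume that
\begin{equation}\label{F}
\PP\{X\notin F_k\}=O(k^{-1}(Lk)^{-3/2}),\qquad\#\{\lfloor\log\det V_k\rfloor:k\le n\}=o(LLn).
\end{equation}
(i) For every $y$, $\PP\{\max_{k\le n}|\hat W_k|\le t_n(y)\}=\exp\big(-e^{-y}\Av_n(\phi_n(\hat D_k))\big)+o(1)$.\\
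(ii) If $\mathcal B_n$ is a union of at most $(Ln)^\alpha$ blocks and $\rho>\sqrt\alpha$, then $\max_{k\in\mathcal B_n,\,k\le n}|\hat W_k|\le\rho a$ with high probability.
\end{propo}

\begin{proof}
(1) \emph{Decomposition.} The level sets of $\lfloor\log\det V_k\rfloor$ divide $\{1,\ldots,n\}$ into intervals $(n_{j-1},n_j]$, $1\le j\le J$, where $n_0=0$ and $J=o(a^2)$. Let $\xi^j=\eta_{n_j}$, let $\xi^j_i$ be the same function of $X_i$, and put $S^j_k=\sum_{i\le k}\xi^j_i$. For $k$ in the $j$th interval set
$$R_k=V_k^{-1/2}V_{n_j}^{1/2},\qquad\nu_k=V_{n_j}^{-1/2}(m_k-m_{n_j})=\E[\xi^j\mid X\in F_k].$$
By \eqref{det} the singular values of $R_k$ lie in $[1,\sqrt e]$. Since $\E\xi^j=0$, the Cauchy-Schwarz inequality and \eqref{F} give $\sqrt k|\nu_k|\le C(Lk)^{-3/4}$. By the Borel-Cantelli lemma, almost surely $X_1,\ldots,X_k\in F_k$ for all $k\ge k_0(\omega)$. For such $k$,
\begin{equation}\label{rep}
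\hat W_k=R_k\big(S_k^j/\sqrt k-\sqrt k\,\nu_k\big).
\end{equation}
The indices $k<k_0$ play no role, because $a\to\infty$.

Call a block $\Delta_r$ \emph{regular} if $r\ge a^8$ and, for some $j$, we have $a^{10}n_{j-1}<2^{r-1}<2^r\le n_j$ and
\begin{equation}\label{reg}
\E[|\xi^j|^2;2^{r-5}<|\xi^j|^2\le2^{r+2}]\le a^{-8},\qquad\log\det V_{2^r}-\log\det V_{2^{r-1}}\le a^{-8}.
\end{equation}
Within one interval, \eqref{reg} fails for at most $(7d+1)a^8$ values of $r$. So only $O(a^{10})$ of the blocks meeting $[1,n]$ are irregular. Apply \eqref{crude} with $s=\eps a$ to each $\xi^j$ and each irregular block. The probabilities add up to $J\cdot O(a^{10}a^{-60}+a^{-2})=o(1)$ for every $\eps>0$. By \eqref{rep},
\begin{equation}\label{irr}
\max\{|\hat W_k|:k\le n,\ k\mbox{ in an irregular block}\}=o_{\PP}(a).
\end{equation}

(2) \emph{Coupling.} Fix a small $\eps>0$. Independently for each $j$, apply Theorem \ref{ip} with $t=\eps a$ to the variables $\xi^j_i$, $n_{j-1}<i\le n_j$. Denote the matrices of that theorem by $G^j_k$. We obtain independent $\mathcal N(0,I)$ vectors $Z_1,\ldots,Z_n$ with partial sums $T_k$, and the total probability of failure is at most $JK/(\eps a)^2=o(1)$.

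By Chebyshev's inequality, with high probability $|S^j_{n_{j-1}}|\vee|T_{n_{j-1}}|\le a^2\sqrt{n_{j-1}}$ for all $j$. If $k$ lies in a regular block of the $j$th interval, this bound is at most $a^{-3}\sqrt k$. Put $k'=k-n_{j-1}\in[k/2,k]$. Then with high probability, for all such $k$,
\begin{equation}\label{alt}
\hat W_k\mbox{ and }R_kG^j_{k'}T_k/\sqrt k\mbox{ differ by }O(a^{-2}),\mbox{ or both have norm at most }2\eps a.
\end{equation}

(3) \emph{The matrices.} Let $k\in\Delta_r$ with $\Delta_r$ regular, and drop the index $j$. On $\{X\in F_k\}$ we have $\eta_k=R_k(\xi-\nu_k)$. There the events $\{|\eta_k|^2\le k\}$ and $\{|\xi|^2\le2^r\}$ can differ only if $2^{r-5}<|\xi|^2\le2^{r+2}$. Moreover,
$$\E[|\xi|^2;|\xi|^2\le2^r,X\notin F_k]\le2^r\PP\{X\notin F_k\}=O(a^{-12}).$$
By \eqref{reg}, therefore,
$$I-\hat D_k=R_kG_{2^r}^2R_k^T+O(a^{-8}).$$
Also by \eqref{reg}, $\|G_{k'}-G_{2^r}\|\le a^{-4}$, and $|R_kx|=(1+O(a^{-8}))|R_{2^r}x|$ for all $x$. So $P_r=R_{2^r}G_{2^r}$ has norm at most $1+O(a^{-8})$. The matrix $Q_r=P_r/(1\vee\|P_r\|)$ then has two properties:
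\begin{itemize}
\item $|R_kG_{k'}x|=|Q_rx|+O(a^{-4}|x|)$ for all $x$;
\item the eigenvalues of $I-Q_r^TQ_r$ and of $\hat D_k$ agree up to $O(a^{-8})$.
\end{itemize}
With high probability $\max_{k\le n}|T_k|/\sqrt k\le2a$. Thus \eqref{alt} shows that, on all regular blocks, $|\hat W_k|$ and $|Q_rT_k|/\sqrt k$ differ by $O(a^{-2})=o(1/a)$ or are both at most $3\eps a$.

Put $Q_r=0$ for irregular blocks. By \eqref{phi}, and since $\sum_{k\in\Delta_r}k^{-1}\to\log2$,
$$N^{-1}\sum_{r=1}^N\phi_n(I-Q_r^TQ_r)=\Av_n(\phi_n(\hat D_k))+o(1).$$
Both assertions now follow from \eqref{irr} and Lemma \ref{gauss}, on taking $3\eps<1$ for (i) and $3\eps<\rho$ for (ii).
\end{proof}

\noindent{\bf Proof of part (a).} Let $c_k^*=c_k\vee\sqrt kLk$ and $F_k=\{x:|x|\le c_k^*\}$. We enlarge finitely many of these sets so that $V_1>0$. Summing over dyadic shells, we get $\E[|X|;|X|>x]\le x^{-1}(Lx)^{o(1)}$ from \eqref{M}. This gives the first part of \eqref{F}. Since $\E X=0$, it also gives
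\begin{equation}\label{mk}
\sqrt k\,|m_k|=O((Lk)^{-3/4}),\qquad V_k=H(c_k^*)+O(1/k).
\end{equation}
By \eqref{M} and \eqref{C2}, $\log\det V_k=o(LLk)$. So the second part of \eqref{F} holds, and $\|V_k\|=(Lk)^{o(1)}$. It remains to compare $W_k,D_k$ with $\hat W_k,\hat D_k$.

Put $w=\exp(2(Ln)^\gamma)$, $x_r=2^{r/2}/w$ and $y_r=2^{r/2}w$. Call a block meeting $[1,n]$ \emph{bad} if $2^r\le w^4$ or $g(y_r)-g(x_r)>a^{-4}$. Any point lies in $O(\log w)$ of the intervals $[x_r,y_r]$, and $g(n)=o(a^2)$. Hence there are $O(a^6\log w)$ bad blocks, which is at most $(Ln)^\alpha$ for some $\alpha<1$. By \eqref{C2}, \eqref{det} and \eqref{mk},
$$|W_k|\le(1+o(1))|\hat W_k|+o(1)\quad\mbox{as }k\to\infty,$$
with non-random error terms. Proposition \ref{general}(ii) thus yields a $\rho<1$ such that, with high probability, $|W_k|\vee|\hat W_k|\le\rho a$ on all bad blocks.

Now let $k\le n$ lie in a block $\Delta_r$ which is not bad. Then $Lk\ge(Ln)^\gamma$. By \eqref{C1}, either $c_k=c_k^*$ or both numbers lie in $[x_r,y_r]$. So the singular values of $O_k=V_k^{-1/2}\Gamma_k$ are $1+O(a^{-4})$, and
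\begin{equation}\label{WW}
|W_k|=(1+O(a^{-4}))|\hat W_k|+O(a^{-4}).
\end{equation}
Since $V_1\le V_k\le(Lk)^{o(1)}I$, the events $\{|\eta_k|^2>k\}$ and $\{\sqrt k<|X|\le c_k\}$ can differ only if $x_r<|X|\le\sqrt kLk$. As $V_k\ge H(\sqrt kLk)/2$, inequality \eqref{det} gives
$$\E[|V_k^{-1/2}X|^2;x_r<|X|\le\sqrt kLk]\le2\big(g(\sqrt kLk)-g(x_r)\big)\le2a^{-4}.$$
Therefore $\hat D_k=O_kD_kO_k^T+O(a^{-4})$. By \eqref{phi}, $\phi_n(\hat D_k)=\phi_n(D_k)+O(a^{-2})$. The bad blocks have weight $o(1)$ in $\Av_n$, so (a) follows from \eqref{WW} and Proposition \ref{general}(i).

\medskip\noindent{\bf Proof of parts (b) and (c).} By (a), \eqref{DE} is equivalent to $\kappa_n\to1$. For any unit vector $u_0$,
$$e^{-LLn\|D\|}\le\phi_n(D)\le\E\exp\big(-LLn\,\|D\|\langle\Theta,u_0\rangle^2\big).$$
Also $LLk\ge LLn/2$ for all $k\le n$ outside a set of weight $o(1)$. This proves (b).

For (c), put $h=Ln/(LLn)^2$. There is a fixed $k_1$ such that, for large $n$ and $k_1\le k\le n$, inequality \eqref{det} gives $\|D_k\|\le g(\sqrt ke^h)-g(\sqrt k)$. By \eqref{window} and Fubini's theorem,
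$$\sum_{k\le n}\|D_k\|/k\le C+(1+2h)\big(g(n)-g(\sqrt{k_1})\big)=o(Ln/LLn).$$
Hence $1-\kappa_n\le LLn\,\Av_n(\|D_k\|)\to0$. \qed

\section{Proof of Theorem \ref{classical}}
Let $M_n=a_n\max_{k\le n}|S_k|/\sqrt k-b_{d,n}$. We first show that tightness of $M_n$ forces $\E X=0$ and $\Cov(X)=I$.

Tightness gives $a^{-1}\max_{k\le n}|S_k|/\sqrt k\to1$ in probability. So with high probability $|X_k|\le4a\sqrt k$ for all $k\le n$. By independence, $\sum_{k\le n}\PP\{|X|^2>16a^2k\}\to0$, whence $\E(|X|^2\wedge n)=O(LLn)$. In particular $\E|X|<\infty$, and the law of large numbers gives $\E X=0$.

Let $u$ be a unit vector for which $\langle u,X\rangle$ is non-degenerate. This variable satisfies \eqref{M}. Let $\sigma_k^2$ be its second moment truncated at $\sqrt kLk$. By Theorem \ref{main}(c) in dimension 1, for every large fixed $k_0$,
$$a^{-1}\max_{k_0\le k\le n}\frac{|\langle u,S_k\rangle|}{\sigma_k\sqrt k}\to1\quad\mbox{in probability}.$$
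It follows that $\sigma_{k_0}\le1$. Thus $\Sigma=\Cov(X)$ exists and $\Sigma\le I$.

Suppose that $\Sigma\ne I$. Then $\phi_n(I-\Sigma)\to0$ by dominated convergence. Apply Theorem \ref{ip} with $t=a/2$, note that $|G_kT_k|\le|\Sigma^{1/2}T_k|$, and use Lemma \ref{gauss} with $Q_r=\Sigma^{1/2}$. We find that $M_n\to-\infty$ in probability, a contradiction.

Now assume $\E X=0$ and $\Cov(X)=I$, and take $c_n=\infty$ in Theorem \ref{main}. Then $D_k=\E[XX^T;|X|>\sqrt k]$ is non-increasing. The sequence $M_n$ converges in distribution if and only if $\kappa_n$ has a positive limit $\kappa$, and the limit is then $Y+\log\kappa$. By monotonicity and \eqref{phi}, for each integer $q\ge2$,
$$\kappa_n\le\phi_n(D_n),\qquad\kappa_{n^q}\ge(1-1/q)\phi_n(D_n)-o(1).$$
So $\kappa_n\to\kappa$ implies $\phi_n(D_n)\to\kappa$. The converse holds because $\phi_n(D_k)=\phi_k(D_k)+o(1)$ uniformly for $n^{1/q}\le k\le n$. Finally, $\phi_n(D_n)\to1$ if and only if $LLn\,\|D_n\|\to0$, and this is \eqref{loglog}. \qed

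\section{Proof of Theorem \ref{domain}}
We first bound the effect of trimming. Let $F,B$ be bounded Borel sets with $\PP\{X\in F\cap B\}>0$, and let $A$ be a matrix with $|Ax|\le\lambda$ on $B$. Applying \eqref{min} to $B$ with $z=m(F\cap B)$, and using $V(F\cap B)\le V(F)$, we obtain
\begin{equation}\label{trim}
AV(B)A^T\le AV(F)A^T+4\lambda^2\PP\{X\notin F\}\,I.
\end{equation}
Let $B$ be the ball of radius $x^{1/3}$ about the origin. Since $X$ is full, $V(B)\ge cI$ for large $x$. Choose $x_0$ with $\PP\{|X|\le x_0\}\ge1/2$. For unit vectors $u$ and large $x$ we then have $\langle u,V(B)u\rangle\ge\frac12(|\langle u,m(B)\rangle|-x_0)_+^2$, and so $H(x^{1/3})\le CV(B)$. Thus \eqref{trim} with $A=I$ gives
\begin{equation}\label{vH}
v(x)\ge c\det H(x^{1/3})>0\quad\mbox{for large }x.
\end{equation}

\noindent{\bf Sufficiency.} Assume \eqref{V}. By a \emph{plateau} we mean a maximal real interval on which $\lfloor\log v\rfloor$ is finite and constant and which meets $E$. Only $o(LLn)$ plateaus meet $[1,n]$. Let $E'$ be the set of $k$ for which $[k/Lk,2k(Lk)^2]$ lies in a plateau. Every large $k\le n$ in $E\setminus E'$ is within a factor $2(Ln)^2$ of an endpoint of its plateau. So $E'$ has logarithmic density one, by \eqref{window}.

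Whenever $v(2^s)>0$, choose a bounded set $K_s'$ with
$$\PP\{X\notin K_s'\}\le2^{-s},\qquad\log\det V(K_s')\le\log v(2^s)+2^{-s}.$$
The sets $K_r=\bigcap_{s\ge r}K'_s$ increase with $r$ and satisfy $\PP\{X\notin K_r\}\le2^{1-r}$. Hence
\begin{equation}\label{Kr}
\log v(2^{r-1})\le\log\det V(K_r)\le\log v(2^r)+2^{-r}.
\end{equation}
Let $r(k)$ be the smallest $r$ such that $2^r\ge k(Lk)^2$ and $[2^{r-1},2^r]$ lies in a plateau. For large $k\in E'$ we have $2^{r(k)}\le2k(Lk)^2$. As $E'$ meets $[k,k^2]$ for all large $k$, the number $r(k)$ always exists, and $2^{r(k)}\le k^3$ eventually.

Put $F_k=K_{r(k)}$. By \eqref{Kr} these sets satisfy \eqref{F}, since $\lfloor\log\det V_k\rfloor$ is within 1 of the level of a plateau meeting $[1,k^3]$. We claim that $\Sigma_k=V_k$ and $\mu_k=km_k$ have the required properties.

Let $\beta_k=\E[|\eta_k|^2;|\eta_k|^2>2dk/Lk]$. Remove from $F_k$ the points at which $|\eta_k|^2>2dk/Lk$. By Markov's inequality, for large $k$ the remaining set $F'$ has $\PP\{X\notin F'\}\le Lk/k$. By \eqref{min} and \eqref{det},
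$$v(k/Lk)\le\det V(F')\le e^{-\beta_k}\det V_k.$$
For large $k\in E'$ this and \eqref{Kr} give
$$\beta_k\le\log v(2k(Lk)^2)-\log v(k/Lk)+1/k.$$
On a plateau $\log v$ increases by at most 1. So \eqref{window} and Fubini's theorem yield
$$\sum_{k\in E',\,k\le n}\beta_k/k=O((LLn)^2).$$
Consequently $E''=\{k:\beta_k\le(Lk)^{-1/2}\}$ has logarithmic density one.

Since $\|\hat D_k\|\le\beta_k$ for large $k$, we get $\Av_n(\phi_n(\hat D_k))\to1$. Proposition \ref{general} now shows that $\hat W_k$ satisfies \eqref{DE}. Moreover, with probability at least $1-k\PP\{X\notin F_k\}\to1$, the vector $\sqrt k\,\hat W_k$ equals a sum of $k$ independent copies of $\eta_k$. Lindeberg's theorem gives $\hat W_k\stackrel d\to\mathcal N(0,I)$ along $E''$.

\medskip\noindent{\bf Necessity.} Suppose that $W_k=(k\Sigma_k)^{-1/2}(S_k-\mu_k)$ satisfies \eqref{DE} and is asymptotically $\mathcal N(0,I)$ along $E$. We prove \eqref{V} for this same set $E$. Put $\rho_k(x)=|\Sigma_k^{-1/2}x|^2$, which is non-increasing in $k$.

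Let $X_k'$ be an independent copy of the sequence, with sums $S_k'$. By \eqref{DE}, with high probability $\rho_k(S_k-S_k')\le16a^2k$ for all $k\le n$. By monotonicity, $\rho_k(X_k-X_k')\le64a^2k$ then holds for all $k\le n$. These $n$ events are independent, so the probabilities of their complements add up to $o(1)$. Since $\PP\{\rho_1(X_k')\le a^2\}\ge1/2$ for large $n$, it follows that
\begin{equation}\label{J}
\tau_n:=\sum_{k\le n}\PP\{\rho_k(X)>81a^2k\}\to0.
\end{equation}

Let $B_k^\eps=\{x:\rho_k(x)\le\eps k\}$ and $B_k=B_k^1$. The sets $B_k$ increase to $\R^d$. The array $(k\Sigma_k)^{-1/2}X_i$, $i\le k$, is infinitesimal because $\Sigma_k\ge\Sigma_1$. The normal convergence criterion (\cite{MS}, Section 3.2) therefore gives, for each $\eps>0$ and along $E$,
$$k\PP\{X\notin B_k^\eps\}\to0,\qquad\Cov\big(\Sigma_k^{-1/2}X\1\{X\in B_k^\eps\}\big)\to I.$$
This covariance differs from $\Sigma_k^{-1/2}V(B_k^\eps)\Sigma_k^{-1/2}$ by at most $\eps k\PP\{X\notin B_k^\eps\}$ in norm. Thus
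\begin{equation}\label{clt}
\Sigma_k^{-1/2}V(B_k^\eps)\Sigma_k^{-1/2}\to I\quad\mbox{along }E.
\end{equation}
In particular $v(2k)\le\det V(B_k)\sim\det\Sigma_k$. On the other hand, \eqref{trim} with $A=\Sigma_k^{-1/2}$ and $B=B_k^\eps$ gives $v(k)\ge(1-4\eps-o(1))^d\det\Sigma_k$ for $\eps<1/4$. So
\begin{equation}\label{vS}
v(k)\sim v(2k)\sim\det\Sigma_k\quad\mbox{along }E.
\end{equation}

Let $k<l$ be elements of $E$ with $v(l)\ge e\,v(k)$. Apply \eqref{min} to $B_l$ with $z=m(B_k)$, and note that $\rho_l(z)\le\rho_k(z)\le k$. This gives
$$\tr\big(\Sigma_l^{-1}(V(B_l)-V(B_k))\big)\le2\E[\rho_l(X);X\in B_l\setminus B_k]+2k\PP\{X\notin B_k\}.$$
By \eqref{clt}, \eqref{vS} and \eqref{det}, the left side is at least $1-e^{-1}-o(1)$ as $k\to\infty$, uniformly in $l$. Hence, if $k\ge k_0$ and $k_0$ is large,
\begin{equation}\label{shell}
\E[\rho_l(X);X\in B_l\setminus B_k]\ge1/4.
\end{equation}
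Let $N(x)$ be the number of $i\le n$ with $\rho_i(x)>81a^2i$, so that $\E N(X)=\tau_n$. If $x\in B_l$ and $l\le n$, then every positive integer $i<\rho_l(x)/(81a^2)$ is at most $l$, and is therefore counted by $N(x)$. So
\begin{equation}\label{count}
\rho_l(x)\le81a^2(N(x)+1),\qquad x\in B_l.
\end{equation}
Suppose that $\lfloor\log v\rfloor$ takes $q$ values on $E\cap[k_0,n]$. Selecting every second value, we obtain at least $q/2-1$ disjoint shells $B_l\setminus B_k$ to which \eqref{shell} applies. Adding these inequalities and using \eqref{count}, we arrive at
$$(q/2-1)/4\le81a^2\big(\tau_n+\PP\{X\notin B_{k_0}\}\big).$$
Let $n\to\infty$, use \eqref{J}, and then let $k_0\to\infty$. This proves \eqref{V}. \qed

\medskip\noindent{\bf Proof of Corollary \ref{sharp}.} The eigenvalues of $H(x)$ are bounded away from zero for large $x$. By \eqref{vH} it is therefore enough to show that $\log v(n)=o(LLn)$.

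In case (a), both \eqref{V} and \eqref{vS} hold with $E=\N$. So $\log v(k)$ eventually has bounded increments, and the claim follows.

In case (b), iteration gives $\det H(x)=O((Lx)^C)$. Hence $\E|X|<\infty$, and $v(x)\le\det H(x)$ for large $x$. Together with \eqref{vH} this yields $v(x^2)=O(v(x))$. The set $E$ in \eqref{V} meets $(n,n^2]$ for all large $n$. So $\log v$ eventually has bounded increments along $E$, and the claim follows again. \qed

\section{Some further results}
We return to finite second moments and replace \eqref{oldrange} by a necessary and sufficient condition.

\begin{theo}\label{range}
Let $c_n\to\infty$ be non-decreasing. The sequence $\Gamma_k^{-1}S_k/\sqrt k$ satisfies \eqref{DE} for every $X$ in $\R^d$ with $\E X=0$ and $\Cov(X)=I$ if and only if \eqref{C1} holds and
\begin{equation}\label{upper}
\lim_{M\to\infty}\limsup_{n\to\infty}\Av_n\big(\1\{c_k>k^{1/2+M/LLk}\}\big)=0.
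\end{equation}
In particular, it suffices that for some $\gamma<1$, some $M$ and all large $n$,
$$-(Ln)^\gamma\le\log(c_n/\sqrt n)\le M\,Ln/LLn.$$
\end{theo}

\begin{proof}
(i) Assume \eqref{C1} and \eqref{upper}. Fix $M$ and put $h=M\,Ln/LLn$. For large $n$, every $k\le n$ with $c_k\le k^{1/2+M/LLk}$ satisfies
$$\|D_k\|\le C\,\E[|X|^2;\sqrt k<|X|\le\sqrt ke^h].$$
By \eqref{window},
$$LLn\,\Av_n\big(\1\{\sqrt k<x\le\sqrt ke^h\}\big)\le\frac{LLn}{Ln}\big(1+2(h\wedge Lx)\big).$$
The right side is bounded uniformly in $n$ and $x$, and tends to 0 for fixed $x$. By dominated convergence, these $k$ contribute $o(1)$ to $1-\kappa_n$. Letting $M\to\infty$ gives $\kappa_n\to1$, and Theorem \ref{main} applies.

(ii) Suppose that \eqref{C1} fails. Put $\gamma_j=1-4^{-j}$. There are arbitrarily large $n_j$ with
$$c_{n_j}<x_j:=\sqrt{n_j}\exp(-(Ln_j)^{\gamma_j}).$$
The interval $[x_j^2,n_j]$ contains at least $(Ln_j)^{\gamma_j}$ powers of 2. The first coordinates of $2^{-r/2}T_{2^r}$ form a stationary Gaussian sequence with geometrically decaying correlations. The maximum of $N$ consecutive terms is therefore asymptotic to $\sqrt{2\log N}$ in probability \cite{Ber}. Since $\gamma_j<\sqrt{\gamma_j}$, we can choose the $n_j$ so that $d\le x_1<x_2<\cdots$, $a_{n_j}\ge4^j$ and
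$$\PP\Big\{\max_{x_j^2\le k\le n_j}|T_k|/\sqrt k\ge\gamma_ja_{n_j}\Big\}\to1.$$
Let $X$ be spherically symmetric with $\PP\{|X|=x_j\}=d2^{-j}x_j^{-2}$ for $j\ge1$, and with the remaining mass at 0. Then $\Cov(X)=I$. For large $j$ and $x_j^2\le k\le n_j$,
$$G_k^2=H(\sqrt k)\ge(1-2^{-j})I\ge(1+2^{-j})\Gamma_k^2.$$
Theorem \ref{ip} with $t=a_{n_j}/2$ shows that, with probability tending to 1,
$$\max_{k\le n_j}|\Gamma_k^{-1}S_k|/\sqrt k\ge\gamma_j(1+2^{-j})^{1/2}a_{n_j}-o(1)\ge a_{n_j}+1.$$
Thus \eqref{DE} fails.

(iii) Suppose that \eqref{C1} holds and \eqref{upper} fails. Then there are $\eps>0$ and $n_j$ with $LLn_j\ge4^j$ such that
$$\Av_{n_j}\big(\1\{c_k>k^{1/2+2^j/LLk}\}\big)\ge2\eps.$$
Let $X$ be spherically symmetric with
$$H(x)=\sum_{j\ge1}2^{-j}\Big(1\wedge\frac{\log^+(x/d)}{Ln_j}\Big)I.$$
Such a law exists because $\int x^{-2}\,\mathrm d(\tr H(x))\le1$, and it has covariance $I$. Let $j$ be large, $n_j^\eps\le k\le n_j$ and $c_k>k^{1/2+2^j/LLk}$. The $j$th term of the series alone gives
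$$D_k\ge H(c_k)-H(\sqrt k)\ge(\eps/LLn_j)\,I.$$
These $k$ have weight at least $\eps-o(1)$. So $\kappa_{n_j}\le1-\eps(1-e^{-\eps})+o(1)$, and \eqref{DE} fails by Theorem \ref{main}(a).
\end{proof}

We close with an example showing that the Darling-Erd\H os domain contains laws with arbitrarily heavy tails. Let $d=1$ and $p_j=\exp(-\exp(j^2))$, and let $0<x_1<x_2<\cdots$ be arbitrary. Give each of the points $\pm x_j$ probability $p_j/2$, and put the remaining mass at 0.

If $2/p_j<x\le1/(2p_{j+1})$, then $\PP\{X\notin F\}\le1/x$ holds exactly when $F$ contains $0,\pm x_1,\ldots,\pm x_j$. So $v$ is constant on each of these intervals. The integers in their union have logarithmic density one, and only $O(\sqrt{LLn})$ of the intervals meet $[1,n]$. Hence \eqref{V} holds, whatever the $x_j$ are. Given any function $f\ge0$ with $f(x)\to\infty$, we can choose them so that $\E f(|X|)=\infty$.

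\end{document}
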